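\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\bigr)}

\begin{document}
\title[Twists of exponentially large conductor]
{Non-vanishing of twisted $L$-functions of exponentially large conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a fundamental discriminant. About $K^2/96$ Hecke eigenforms of level one and weight at most $K$ have root number $+1$ after twisting by $\chi_D$. We show that the twisted central value vanishes for at most $3K\log_2K\,\log_2|D|$ of them. Hence $100\%$ of these values are nonzero as long as $|D|\le\exp(o(K/\log K))$. Previously $|D|$ had to be smaller than the weight. We also obtain $\gg k/\log^2(k|D|)$ nonzero values in each large individual weight $k$, for $|D|\le \exp(k^{1/4}/\log k)$. The proof compares the $2$-adic and archimedean sizes of a determinant of Hecke eigenvalues.
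\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The central value of a quadratic twist of a modular $L$-function governs the arithmetic of the form over the corresponding quadratic field. In applications such as \cite{El}, the field is given, and one must find forms for which this value is not zero. The usual approach, going back to Duke \cite{Du}, is to evaluate an average over the forms by a trace formula. Its weak point is the dependence on the twist. For instance, the relative trace formula of Jackson and Knightly \cite{JK} has an excellent error term in the weight and level. But in level one it produces a nonzero value only when the weight exceeds a constant multiple of the conductor of the twist. Those authors point out the lack of control in this aspect, and they leave aside the problem of counting the nonzero values.

In this paper we address both points for quadratic twists in level one. We show that almost all of the values are nonzero even when the conductor is exponentially large in the weight.

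We first set up some notation. Let $\mathcal F_k$ be the set of normalized Hecke eigenforms $f=\sum_{n>0}a_f(n)q^n$ in $S_k(\SL_2(\Z))$. Let $D$ be a fundamental discriminant, possibly $1$, with Kronecker character $\chi_D$, and put
\[L(s,f,\chi_D)=\sum_{n>0}\frac{\chi_D(n)a_f(n)}{n^s}.\]
The functional equation relates $s$ to $k-s$ and has sign $(-1)^{k/2}\sgn(D)$. We call $k$ \emph{admissible} if this sign is $+1$. In the other weights every central value is zero. For admissible $k$, set
\[Z(k,D)=\#\{f\in\mathcal F_k\,|\ L(\tfrac k2,f,\chi_D)=0\}.\]

Write $|D|=2^st$ with $t$ odd, let $r\in\{1,3,5,7\}$ be the residue of $t$ modulo $8$, and put $D_0=\sgn(D)2^sr$. This is a fundamental discriminant in the same $2$-adic square class as $D$. Let $m_0=2$ if $D>0$ and $m_0=3$ if $D<0$. With $v$ denoting the $2$-adic valuation, define
\begin{equation}\label{wD}
w_D=v\left(\frac{L(1-m_0,\chi_D)}{L(1-m_0,\chi_{D_0})}\right).
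\end{equation}
Both Dirichlet $L$-values here are nonzero rational numbers.

\begin{theorem}\label{main}
For every fundamental discriminant $D$ and every $K\ge 12$,
\begin{equation}\label{mainbound}
\sum_{\substack{k\le K\\ k\text{ admissible}}}Z(k,D)\ \le\ w_D\,K\log_2K\ \le\ 3K\log_2K\,\log_2|D|.
\end{equation}
\end{theorem}

The number of forms being tested is $K^2/96+O(K)$. So the proportion with vanishing central value tends to $0$, uniformly in the range
\[\log|D|=o(K/\log K).\]
Theorem \ref{main} allows a few weights to behave badly. Our second result applies to every weight.

\begin{theorem}\label{single}
There are absolute, effective constants $c,C>0$ such that the following hold for every fundamental discriminant $D$ and every admissible $k\ge C$.
\begin{enumerate}
\item[(a)] If $\log|D|\le k^{1/4}/\log k$, then
\[\#\{f\in\mathcal F_k\,|\ L(\tfrac k2,f,\chi_D)\ne0\}\ \ge\ \frac{c\,k}{\log^2(k|D|)}.\]
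\item[(b)] If $\log|D|\le c\sqrt k$, then $L(\tfrac k2,f,\chi_D)\neq0$ for at least one $f\in\mathcal F_k$.
\end{enumerate}
\end{theorem}

For fixed $D$, this family has been studied by many authors. Kohnen and Sengupta estimated the first moment \cite{KS}, and Lau and Tsang obtained $\gg_D k/\log^2k$ nonzero values \cite{LT}. By mollification, Iwaniec and Sarnak reached a proportion of $50\%$ on average over the weight \cite{IS}. In a single weight, with $D=1$, Luo obtained a positive proportion \cite{Lu}, and Balkanova and Frolenkov obtained $20\%$ \cite{BF}. The Dirichlet polynomials in these arguments have length about $k|D|$, so such methods need $|D|$ to be bounded by a fixed power of the weight.

The strongest earlier results are very recent, and come from reducing forms of half-integral weight modulo $2$. Jin proved that $Z(k,D)=0$ for all admissible $k$ when $D\in\{1,5,13,29,-3,-11,-19\}$, \cite{Ji}. Xue (\cite{X1}, \cite{X2}) extended this to infinite families of $D$, and proved in general that
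\[Z(k,D)\le\tfrac98\sqrt{t(k+1)}.\]
This gives proportion one for $|D|=o(k)$, and it is trivial for $|D|\ge k$, even after summing over $k$. Theorem \ref{main} replaces the dependence $\sqrt{|D|}$ by $\log|D|$. When $w_D=0$ it gives complete non-vanishing, but that phenomenon is due to Jin and Xue.

Our starting point is their reduction modulo $2$, which rests on the work of Nicolas and Serre \cite{NS}. We apply it to all weights up to $K$ at once, and we include the Eisenstein series. The result is a single polynomial over $\Z_2$, in the normalized Hecke eigenvalues at $3$ and $5$, which interpolates square roots of ratios of central values (\S\ref{interp}). Such ratios in two different weights are compared $2$-adically in \cite{Ji}, and they are interpolated along the eigencurve in \cite{Ra}.

The forms with vanishing central value lie on the curve defined by this polynomial. We have no good control of the curve modulo $2$. However, the value of the polynomial at an Eisenstein series is, up to a unit, the ratio in \eqref{wD}. It follows that the curve has degree at most $w_D$ on a $2$-adic polydisc containing all the eigenforms. We then use the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic form due to Heath-Brown \cite{HB}. A determinant of Hecke eigenvalues of many forms on the curve is divisible by a very high power of $2$ (\S\ref{padic}). Since vanishing is preserved by Galois conjugation, this conflicts with the archimedean size of the determinant (\S\ref{arch}). Theorem \ref{single} is deduced in \S\ref{one}, by moving forms of small weight into weight $k$ modulo a suitable odd prime.

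The method is confined to level one and to real characters. We also do not obtain proportion one in \emph{every} weight for large $D$. Very little averaging is needed, though.

\begin{corollary}\label{short}
Let $\mathcal K$ be any nonempty set of admissible weights in $[K/2,K]$, where $K\ge 48$. The proportion of $f\in\bigcup_{k\in\mathcal K}\mathcal F_k$ with vanishing twisted central value is
\[O\left(\frac{\log K\,\log|D|}{\#\mathcal K}\right).\]
In particular, for $\e>0$ we have $Z(k,D)\le\e\,\#\mathcal F_k$ for all but $O(\e^{-1}\log K\log|D|)$ admissible $k\in[K/2,K]$. The implied constants are absolute.
\end{corollary}

Thus when $|D|$ is at most a fixed power of $K$, any $(\log K)^{2+\e}$ weights suffice for proportion one. Because \eqref{mainbound} is linear in $\log|D|$, we can also treat many twists at the same time.

\begin{corollary}\label{simul}
\textup{(a)} Let $X\ge2$. With $O(XK\log X\log K)$ exceptions, an eigenform $f$ of weight $k\le K$ has $L(\frac k2,f,\chi_D)\ne0$ for \emph{every} $D$ with $|D|\le X$ for which $k$ is admissible.

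\textup{(b)} Let $F$ be a totally real multiquadratic field of discriminant $d_F$. Among the eigenforms of weight $k\le K$ with $4|k$, at most $3K\log_2K\,\log_2d_F$ have a base change to $F$ with vanishing central value.
\end{corollary}

\begin{proof}[Proof of the corollaries]
Corollary \ref{short} follows from \eqref{mainbound} because $\#\mathcal F_k\gg K$ for $k\in[K/2,K]$. For Corollary \ref{simul}, sum \eqref{mainbound} over the relevant $D$. In (b), the $L$-function of the base change is the product of $L(s,f,\chi_D)$ over the characters $\chi_D$ of $\operatorname{Gal}(F/\Q)$, and the product of these $D$ is $d_F$.
\end{proof}

\section{Notation and preliminaries}\label{prelim}

The discriminant $D$ is fixed from now on. We write weights as $k=2m$, and call $m$ admissible if $m\ge m_0$ and $m\equiv m_0\pmod 2$. The letter $p$ denotes an odd prime. For $f\in\mathcal F_{2m}$ and odd $n$, put
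\[\lambda_f(n)=\frac{a_f(n)}{n^m}.\]
This function is multiplicative, and it satisfies
\begin{equation}\label{rec}
\lambda_f(p^{i+1})=\lambda_f(p)\lambda_f(p^i)-p^{-1}\lambda_f(p^{i-1}).
\end{equation}
The point of the normalization is that \eqref{rec} does not involve the weight.

Fix an embedding $\ol\Q\hookrightarrow\ol\Q_2$, extend $v$ so that $v(2)=1$, and let $\ol\Z_2$ be the valuation ring. Hatada \cite{Ha} proved that for every level one eigenform $f$ and every odd prime $p$,
\begin{equation}\label{hatada}
\tfrac18\bigl(a_f(p)-1-p\bigr)\ \text{ is an algebraic integer.}
\end{equation}

\subsection{Forms of half-integral weight}
Let $\theta=\sum_{n\in\Z}q^{n^2}$ and $\Theta=q\frac{d}{dq}$. We write $c_g(n)$ for the $n$-th coefficient of a series $g$. Let $M^+_{m+1/2}$ be the space of modular forms $g$ of weight $m+\frac12$ on $\Gamma_0(4)$ with $c_g(n)=0$ unless $(-1)^mn\equiv0,1\pmod4$. Let $S^+_{m+1/2}$ be its cuspidal subspace. Both are preserved by the operators $T(p^2)$, given by
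\begin{equation}\label{Tp2}
c_{T(p^2)g}(n)=c_g(p^2n)+\Bigl(\frac{(-1)^mn}p\Bigr)p^{m-1}c_g(n)+p^{2m-1}c_g(n/p^2).
\end{equation}

We use the following results of Kohnen \cite{Ko} and Kohnen--Zagier \cite{KZ}. The space $S^+_{m+1/2}$ is defined over $\Q$. It has a basis $\{g_f\,|\,f\in\mathcal F_{2m}\}$, where $g_f$ is determined up to a scalar by the conditions $T(p^2)g_f=a_f(p)g_f$. We take $g_f$ to have algebraic coefficients, denoted $c_f(n)$. For admissible $m$,
\begin{equation}\label{shimura}
c_f(|D|n^2)=c_f(|D|)\sum_{d|n}\mu(d)\chi_D(d)d^{m-1}a_f(n/d),
\end{equation}
and
\begin{equation}\label{KZ}
L(m,f,\chi_D)=0\iff c_f(|D|)=0.
\end{equation}
For $\sigma\in\operatorname{Gal}(\ol\Q/\Q)$, the form $g_f^\sigma$ is a multiple of $g_{f^\sigma}$. So the condition \eqref{KZ} is invariant under Galois conjugation of $f$.

For $m\ge2$, let $H_m\in M^+_{m+1/2}$ be Cohen's Eisenstein series \cite{Co}. It has rational coefficients with bounded denominators, and $T(p^2)H_m=(1+p^{2m-1})H_m$. For admissible $m$, its $|D|$-th coefficient is $L(1-m,\chi_D)$. By \cite[Proposition 1]{Ko}, the space $M^+_{m+1/2}$ is spanned by those products
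\begin{equation}\label{span}
G(z)\,E_4(4z)^aE_6(4z)^b,\qquad G\in\{\theta,H_2,H_3,H_5\},
\end{equation}
which have weight $m+\frac12$.

\begin{lemma}\label{wbound}
We have $w_D\le3\log_2|D|$.
\end{lemma}
\begin{proof}
With $F_2=\sum_{n\text{ odd}}\sigma_1(n)q^n$, we have
\[120H_2=\theta^5-20\theta F_2,\qquad -252H_3=\theta^7-14\theta^3F_2.\]
Both series lie in $1+2q\Z[[q]]$. Let $b(D)$ be the $|D|$-th coefficient of the first if $D>0$, and of the second if $D<0$. Then $b(D)$ and $b(D_0)$ are nonzero even integers, so
\[w_D=v(b(D))-v(b(D_0))\le\log_2|b(D)/2|.\]
The functional equation of $L(s,\chi_D)$ gives $|b(D)|\le10D^{3/2}$ for $D>0$, and $|b(D)|\le5|D|^{5/2}$ for $D<0$. This proves the lemma for $|D|\ge7$. If $|D|<7$, then $D=D_0$ and $w_D=0$.
\end{proof}

Let $\mathcal P$ be the set of positive integers congruent to $2^sr$ modulo $2^{s+3}$. It contains $|D|$ and $|D_0|$, and $n\in\mathcal P$ if and only if $p^2n\in\mathcal P$. Hence the projection
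\[Pg=\sum_{n\in\mathcal P}c_g(n)q^n\]
commutes with the operators \eqref{Tp2}. We need two standard facts about it.

\begin{lemma}\label{proj}
\textup{(a)} If $g\in M^+_{m+1/2}$, then $Pg$ is a modular form of weight $m+\frac12$ on $\Gamma_0(2^{2s+6})$.

\textup{(b)} If $m$ is admissible and $f\in\mathcal F_{2m}$, then $Pg_f\neq0$.
\end{lemma}
\begin{proof}
These are Lemmas 3.2 and 3.4 of \cite{X2}. We recall the reasons. The series $Pg$ is a linear combination of the translates $g(z+a/2^{s+3})$. An element of $\Gamma_0(2^{2s+6})$ permutes these translates by multiplying $a$ by an odd square, and $\mathcal P$ is stable under odd squares. This gives (a).

For (b), note that $f\otimes\chi_D$ has root number $+1$. By \cite[Theorem B]{FH}, there is a fundamental discriminant $D'>0$, with $\chi_{D'}$ equal to $1$ at all primes dividing $2D$, such that $L(m,f,\chi_{DD'})\ne0$. Then $|DD'|\in\mathcal P$, and $c_f(|DD'|)\ne0$ by \eqref{KZ} applied to $DD'$.
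\end{proof}

\subsection{Forms modulo $2$}
Let $\delta=\sum_{n>0\text{ odd}}q^{n^2}\in\F_2[[q]]$ be the reduction of Ramanujan's $\Delta$. For odd $j$, the series $\delta^{2^aj}$ is supported on the progression $2^aj$ modulo $2^{a+3}$. For $i\in\{1,3,5,7\}$, let $\mathcal G_i$ be the span of the $\delta^j$ with $j\equiv i\pmod8$, and let $\mathcal G=\bigoplus_i\mathcal G_i$. Define $T_p$ on $\F_2[[q]]$ by
\[c_{T_pg}(n)=c_g(pn)+c_g(n/p).\]
Nicolas and Serre proved the following (\cite{NS}, \S2.2 and Th\'eor\`eme 5.1).
\begin{enumerate}
\item[(i)] For odd $j$, $T_p\delta^j$ is a sum of powers $\delta^i$ with $i<j$ and $i\equiv pj\pmod 8$.
\item[(ii)] The only nonzero element of $\mathcal G$ killed by both $T_3$ and $T_5$ is $\delta$.
\end{enumerate}

\begin{lemma}\label{socle}
The common kernel of $T_3^2$ and $T_5^2$ on $\mathcal G_r$ is $\F_2\delta^r$.
\end{lemma}
\begin{proof}
All kernels are taken in $\mathcal G$. The map $T_5$ sends $\ker(T_3,T_5^2)$ to $\ker(T_3,T_5)$, with kernel $\ker(T_3,T_5)$. So $\dim\ker(T_3,T_5^2)\le2$ by (ii). In the same way, using $T_3$, we get $\dim\ker(T_3^2,T_5^2)\le4$. By (i), the latter kernel contains $\delta,\delta^3,\delta^5,\delta^7$, so these span it.
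\end{proof}

\subsection{$2$-adic modular forms}
For an even integer $\kappa$, let $\mathcal V_\kappa\subset\Q_2[[q]]$ be Serre's space of $2$-adic modular forms of weight $\kappa$, \cite{S1}. Its elements are uniform limits of level one forms with rational coefficients. In particular, an element with coefficients in $\Z_2$ reduces modulo $2$ to a polynomial in $\delta$. We have $\mathcal V_\kappa\mathcal V_{\kappa'}\subset\mathcal V_{\kappa+\kappa'}$, and $\Theta\mathcal V_\kappa\subset\mathcal V_{\kappa+2}$ by \cite[Th\'eor\`eme 5]{S1}. Moreover, $\mathcal V_\kappa$ contains every form of weight $\kappa$ on $\Gamma_0(2^a)$ with rational coefficients (\cite{S2}, Th\'eor\`eme 5.4). For example, $\theta^4\in\mathcal V_2$.

For $\kappa\in\frac12\Z$, let $\mathcal W_\kappa$ be the set of $h\in\Q_2[[q]]$ such that $\theta^jh\in\mathcal V_{\kappa+j/2}$ for some $j\ge0$ with $\kappa+j/2\in2\Z$. We may always replace $j$ by $j+4$, so this is a vector space.

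\begin{lemma}\label{W}
\textup{(a)} $\mathcal W_\kappa$ contains the forms of weight $\kappa\in\frac12+\Z$ on $\Gamma_0(2^a)$, $a\ge2$, with rational coefficients.

\textup{(b)} $\Theta\mathcal W_\kappa\subset\mathcal W_{\kappa+2}$.

\textup{(c)} Every element of $\mathcal W_\kappa\cap\Z_2[[q]]$ reduces modulo $2$ to a polynomial in $\delta$.
\end{lemma}
\begin{proof}
Part (a) holds because such a form has the automorphy factor of $\theta^{2\kappa}$. Part (b) follows from the identity
\[\theta^{j+4}\,\Theta h=\theta^4\,\Theta(\theta^jh)-\tfrac j4\,\theta^jh\,\Theta(\theta^4).\]
Part (c) holds because $\theta\equiv1\pmod2$.
\end{proof}

\section{The interpolating polynomial}\label{interp}

Fix an admissible $M$, and let $\mathcal E$ be the union of the sets $\mathcal F_{2m}$ over all admissible $m\le M$. To each $f\in\mathcal E$ we attach the point
\[z_f=(\lambda_f(3),\lambda_f(5))\in\ol\Z_2^{\,2}.\]
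The corresponding point for the Eisenstein series of weight $2m_0$ is
\[z_0=\left(\frac{1+3^{2m_0-1}}{3^{m_0}},\ \frac{1+5^{2m_0-1}}{5^{m_0}}\right)\in\Z_2^2.\]
Odd squares are $1$ modulo $8$, and $m\equiv m_0\pmod2$. Therefore \eqref{hatada} gives
\begin{equation}\label{disc}
z_f\equiv z_0\pmod{8\ol\Z_2}\qquad(f\in\mathcal E).
\end{equation}

\begin{proposition}\label{alpha}
\textup{(a)} There is a polynomial $\alpha\in\Z_2[X,Y]$ with $v(\alpha(z_0))=w_D$, such that for every $f\in\mathcal E$, of weight $2m$ say,
\[\alpha(z_f)=0\iff L(m,f,\chi_D)=0.\]

\textup{(b)} For every odd $n$ there is $A_n\in\Z_2[X,Y]$ with $\lambda_f(n)=A_n(z_f)$ for all $f\in\mathcal E$.
\end{proposition}

\begin{proof}
We use $\Theta$ to bring all the forms to a common weight. Let $\mathcal S\subset\Q_2[[q]]$ be the $\Q_2$-span of the series
\[\Theta^{(M-m)/2}Pg,\]
where $m\le M$ is admissible and $g\in M^+_{m+1/2}$ has rational coefficients. This space is finite dimensional and nonzero. By Lemmas \ref{proj} and \ref{W}, it lies in $\mathcal W_{M+1/2}$. Its elements have bounded denominators, so $\mathcal L=\mathcal S\cap\Z_2[[q]]$ is a lattice in $\mathcal S$. Reduction modulo $2$ embeds $\mathcal L/2\mathcal L$ in $\F_2[[q]]$.

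Define an operator $\tau_p$ on power series by
\[c_{\tau_ph}(n)=p^{-M}c_h(p^2n)+\Bigl(\frac{(-1)^Mn}p\Bigr)p^{-1}c_h(n)+p^{M-1}c_h(n/p^2).\]
Comparing with \eqref{Tp2}, we find that for $g\in M^+_{m+1/2}$,
\begin{equation}\label{inter}
\tau_p\,\Theta^{(M-m)/2}Pg=p^{-m}\,\Theta^{(M-m)/2}P\,T(p^2)g.
\end{equation}
Hence the $\tau_p$ are commuting endomorphisms of $\mathcal L$. Modulo $2$,
\[c_{\tau_ph}(n)\equiv c_h(p^2n)+\mathbf 1_{p\nmid n}\,c_h(n)+c_h(n/p^2)\equiv c_{T_p^2h}(n).\]
Thus $\tau_p$ acts on $\mathcal L/2\mathcal L$ as $T_p^2$.

By Lemma \ref{W}(c), an element of $\mathcal L/2\mathcal L$ is a polynomial in $\delta$ supported on $\mathcal P$. In view of the supports of the powers of $\delta$, it has the form $\phi(q^{2^s})$ with $\phi\in\mathcal G_r$. The substitution $q\mapsto q^{2^s}$ commutes with $T_p$. So by (i), $\tau_3$ and $\tau_5$ are nilpotent on $\mathcal L/2\mathcal L$. Their common kernel is then nonzero, and by Lemma \ref{socle} it is the line spanned by
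\begin{equation}\label{line}
\delta^{2^sr}=q^{|D_0|}+\cdots.
\end{equation}

Let $\mathbf T=\Z_2[\tau_3,\tau_5]\subset\operatorname{End}(\mathcal L)$. This is a local ring with maximal ideal $\mathfrak m=(2,\tau_3,\tau_5)$. It acts on $\mathcal L^*=\operatorname{Hom}(\mathcal L,\Z_2)$, and $\mathcal L^*/\mathfrak m\mathcal L^*$ is dual to the line \eqref{line}. Let $e_n\in\mathcal L^*$ be the functional $h\mapsto c_h(n)$. Since $e_{|D_0|}$ is nonzero on that line, Nakayama's lemma gives
\begin{equation}\label{cyclic}
\mathcal L^*=\mathbf T\,e_{|D_0|}.
\end{equation}
In particular there are $\alpha,A_p\in\Z_2[X,Y]$ such that
\begin{equation}\label{defalpha}
e_{|D|}=e_{|D_0|}\circ\alpha(\tau_3,\tau_5),\qquad e_{|D_0|}\circ\tau_p=e_{|D_0|}\circ A_p(\tau_3,\tau_5).
\end{equation}

Now let $f\in\mathcal E$ have weight $2m$, and put $h_f=\Theta^{(M-m)/2}Pg_f\in\mathcal S\otimes\ol\Q_2$. This is nonzero by Lemma \ref{proj}(b), and $\tau_ph_f=\lambda_f(p)h_f$ by \eqref{inter}. If $e_{|D_0|}$ vanished on the eigenvector $h_f$, then by \eqref{cyclic} so would all of $\mathcal L^*$. Hence $e_{|D_0|}(h_f)\ne0$. Evaluating \eqref{defalpha} at $h_f$, we get $\lambda_f(p)=A_p(z_f)$ and
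\[\alpha(z_f)=\Bigl(\frac D{D_0}\Bigr)^{(M-m)/2}\frac{c_f(|D|)}{c_f(|D_0|)}.\]
The first identity gives (b), by \eqref{rec} and multiplicativity. The second gives the equivalence in (a), by \eqref{KZ}. Finally, the same calculation with $H_{m_0}$ in place of $g_f$ yields
\[\alpha(z_0)=\Bigl(\frac D{D_0}\Bigr)^{(M-m_0)/2}\frac{L(1-m_0,\chi_D)}{L(1-m_0,\chi_{D_0})}.\]
As $D/D_0=t/r$ is a $2$-adic unit, this has valuation $w_D$.
\end{proof}

\noindent{\em Remark:} We have no useful bound for the degree of $\alpha$. The only quantitative information that we will use is the valuation of the single number $\alpha(z_0)$.

\section{$2$-adic side}\label{padic}

The following proposition says that a determinant formed from $Z$ zeros of $\alpha$ has valuation growing quadratically in $Z$.

\begin{proposition}\label{upper}
Let $\alpha\in\Z_2[X,Y]$ and $z_0\in\Z_2^2$, with $w=v(\alpha(z_0))$ finite. Let $z_1,\dots,z_Z\in\ol\Z_2^{\,2}$ be zeros of $\alpha$ congruent to $z_0$ modulo $8$, where $Z\ge1$. Then $w>0$, and for any $B_1,\dots,B_Z\in\Z_2[X,Y]$,
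\[v\bigl(\det(B_i(z_j))\bigr)\ \ge\ \frac{Z(Z-w)}{w}.\]
\end{proposition}

\begin{proof}
We have $\alpha(z_0)\equiv\alpha(z_1)=0\pmod8$, so $w>0$. Introduce coordinates $u=(U_1,U_2)$ by $z=z_0+2u$. The points $z_j$ become points $u_j\equiv0\pmod4$. Write
\[\alpha(z_0+2u)=2^\mu\beta(u),\]
where $\beta\in\Z_2[U_1,U_2]$ has nonzero reduction $\ol\beta$ modulo $2$. The constant term shows that $\mu\le w$. On the left, each coefficient of total degree $i$ is divisible by $2^i$. Therefore
\[\deg\ol\beta\le\mu\le w.\]

Fix a monomial order, and call a monomial \emph{reduced} if it is not divisible by the leading monomial of $\ol\beta$. The reduced monomials span $\F_2[U_1,U_2]/(\ol\beta)$, and there are at most $w$ of them in each degree.

Let $\mathcal B\subset\ol\Z_2^{\,Z}$ be the image of $\Z_2[U_1,U_2]$ under evaluation at $u_1,\dots,u_Z$. It is a finitely generated $\Z_2$-module, and $\mathcal B/2\mathcal B$ is a quotient of $\F_2[U_1,U_2]/(\ol\beta)$. By Nakayama's lemma, the images of the reduced monomials span $\mathcal B$ over $\Z_2$.

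Each row of our matrix belongs to $\mathcal B$. Hence its determinant is a $\Z_2$-linear combination of determinants $\det(N_i(u_j))$, where $N_0,\dots,N_{Z-1}$ are distinct reduced monomials. If we order these by degree, then $\deg N_i\ge\lfloor i/w\rfloor$. Since $u_j\equiv0\pmod4$, such a determinant has valuation at least $2\sum_{i<Z}\lfloor i/w\rfloor$. Writing $Z=aw+b$ with $0\le b<w$, we have
\[2\sum_{i=0}^{Z-1}\Bigl\lfloor\frac iw\Bigr\rfloor=wa(a-1)+2ab=\frac{Z(Z-w)}w+\frac{b(w-b)}w,\]
and the proposition follows.
\end{proof}

\section{Archimedean side}\label{arch}

To apply Proposition \ref{upper} we need a nonzero determinant of moderate size. So we must distinguish eigenforms of different weights using only polynomially many eigenvalues. The argument is a Wronskian estimate for quasimodular forms, of the kind used in \cite{Pe}.

\begin{proposition}\label{indep}
The vectors $(\lambda_f(n))_{n\le M^2,\ n\text{ odd}}$, for $f\in\mathcal E$, are linearly independent over $\C$.
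\end{proposition}

\begin{proof}
Let $b_f\in\C$ be scalars, not all zero. For $f\in\mathcal E$ of weight $2m_f$, the series $f^{\mathrm{odd}}=\sum_{n\text{ odd}}a_f(n)q^n$ is a cusp form on $\Gamma=\Gamma_1(4)$. Put
\[\phi=\sum_{f\in\mathcal E}b_f\,\Theta^{M-m_f}f^{\mathrm{odd}}=\sum_{n\text{ odd}}n^M\Bigl(\sum_{f\in\mathcal E}b_f\lambda_f(n)\Bigr)q^n.\]
By \eqref{rec}, there is a basis $(t_n)_{n\text{ odd}}$ of the polynomial ring $\C[t_3,t_5,t_7,t_{11},\dots]$ such that each $t_n\mapsto\lambda_f(n)$ is a ring homomorphism. These homomorphisms are distinct by strong multiplicity one, hence linearly independent. So $\phi\ne0$. We must show that its order of vanishing $\nu$ at $q=0$ is at most $M^2$.

Differentiating the transformation law of each $f^{\mathrm{odd}}$ gives
\[(cz+d)^{-2M}\phi(\gamma z)=\sum_{i=0}^{M-1}\phi_i(z)\Bigl(\frac c{cz+d}\Bigr)^i\qquad(\gamma=\smat abcd\in\Gamma).\]
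Here $\phi_0=\phi$, and each $\phi_i$ is a linear combination of derivatives of cusp forms, independent of $\gamma$. For a row vector $(x,y)\in\C^2$, set
\[\Phi_{(x,y)}(z)=\sum_{i=0}^{M-1}\phi_i(z)\,x^i(xz+y)^{M-1-i}.\]
In terms of the slash operator of weight $M+1$, the transformation law reads $\phi|\gamma=\Phi_{(0,1)\gamma}$. It follows that
\[\Phi_{(x,y)}|\gamma=\Phi_{(x,y)\gamma}\]
whenever $(x,y)$ is the bottom row of an element of $\Gamma$. Both sides are homogeneous polynomials in $(x,y)$, so this holds for all $(x,y)$.

Let $\mathcal U$ be the span of the functions $\Phi_{(x,y)}$. It contains $\phi$, and as a representation of $\Gamma$ it is a quotient of $\operatorname{Sym}^{M-1}\C^2$. Thus $\rho=\dim\mathcal U\le M$. The group $\Gamma$ is generated by the unipotent matrices $\smat1101$ and $\smat1041$, so it acts on $\mathcal U$ with determinant $1$.

Choose a basis of $\mathcal U$ containing $\phi$, and let $W$ be its Wronskian with respect to $z$. Then $W\ne0$, and $W$ transforms under $\Gamma$ with weight
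\[\rho(M+1)+\rho(\rho-1)\le2M^2.\]
All entries of the Wronskian matrix have moderate growth, so $W$ is a holomorphic modular form. As $z\to i\infty$, the entries coming from $\phi$ are $O(|q|^\nu)$, and the others are bounded by a power of $|z|$. Hence $W$ vanishes to order at least $\nu$ at $\infty$. The image of $\Gamma$ in $\operatorname{PSL}_2(\Z)$ has index $6$, so the valence formula gives $\nu\le\frac6{12}\cdot2M^2=M^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be the largest admissible integer with $2M\le K$. Let $f_1,\dots,f_Z$ be the forms in $\mathcal E$ whose twisted central value is zero. We have $w_D\ge0$ by Proposition \ref{alpha}, so we may assume $Z\ge1$. By Proposition \ref{indep}, $Z\le M^2$, and there are odd integers $n_1,\dots,n_Z\le M^2$ such that
\[\Xi=\det\bigl(n_i^M\lambda_{f_j}(n_i)\bigr)\ne0.\]

The entries have the form $n^{M-m}a_f(n)$, so they are algebraic integers. Galois conjugation permutes the $f_j$, and hence the columns. Therefore $\Xi^2$ is a nonzero rational integer, and $v(\Xi)\le\log_2|\Xi|$. By Deligne's bound, $|\lambda_f(n)|\le d(n)n^{-1/2}\le2$. Hadamard's inequality now gives
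\begin{equation}\label{archbound}
v(\Xi)\le Z\log_2\bigl(2\sqrt Z\,M^{2M}\bigr)\le Z\,(1+\log_2M+2M\log_2M).
\end{equation}

On the other hand, by Proposition \ref{alpha} the points $z_{f_j}$ are zeros of $\alpha$, and the entries of our matrix are the values $n_i^MA_{n_i}(z_{f_j})$. In view of \eqref{disc}, Proposition \ref{upper} applies. It gives $w_D>0$ and
\begin{equation}\label{padicbound}
v(\Xi)\ge Z\Bigl(\frac Z{w_D}-1\Bigr).
\end{equation}
Comparing \eqref{archbound} with \eqref{padicbound}, we obtain
\[\frac Z{w_D}\le2+\log_2M+2M\log_2M\le2M\log_2(2M)\le K\log_2K.\]
This is the first inequality of \eqref{mainbound}. The second is Lemma \ref{wbound}.
\end{proof}

\section{Individual weights}\label{one}

In this section we prove Theorem \ref{single}. Let $k=2M$ be the given admissible weight. The following lemma is the usual realization of $\Theta$ modulo a prime.

\begin{lemma}\label{raise}
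Let $\ell\ge5$ be prime, and let $m$ be admissible with $m+\ell^2/2\le M$. Let $g\in M^+_{m+1/2}$ have integer coefficients. Then there are an integer $j\ge1$ with $2j\equiv M-m\pmod{\ell-1}$, and a form $g'\in S^+_{M+1/2}$ with $\ell$-integral rational coefficients, such that
\[g'\equiv\Theta^jg\pmod\ell.\]
\end{lemma}
\begin{proof}
The form $E(z)=E_{\ell-1}(4z)$ is $\ell$-integral and congruent to $1$ modulo $\ell$. Let $h\in M^+_\kappa$ be $\ell$-integral. Then $Eh\in M^+_{\kappa+\ell-1}$ is congruent to $h$. Also the Rankin--Cohen bracket
\[\kappa\,h\,\Theta E-(\ell-1)E\,\Theta h\]
lies in $S^+_{\kappa+\ell+1}$ and is congruent to $\Theta h$. The plus condition is preserved because $E$ is a series in $q^4$ and $\ell\pm1$ is even.

Choose $j$ with $1\le j\le\frac{\ell-1}2$ and $2j\equiv M-m\pmod{\ell-1}$. Then
\[M-m=j(\ell+1)+i(\ell-1)\]
for some integer $i$, and $i\ge0$ since $j(\ell+1)<\ell^2/2$. Apply the bracket $j$ times to $g$, and multiply by $E^i$.
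\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
We begin with (b). Let $g$ be the integral multiple of $H_{m_0}$ used in Lemma \ref{wbound}, so that $c_g(|D|)=b(D)$. The nonzero integer $Db(D)$ is $O(|D|^4)$. By Chebyshev's estimate, it is prime to some prime $\ell\ge5$ with $\ell\ll\log(3|D|)$. If $c$ is small and $k$ is large, then $m_0+\ell^2/2\le M$. Lemma \ref{raise} gives $g'\in S^+_{M+1/2}$ with
\[c_{g'}(|D|)\equiv|D|^jb(D)\not\equiv0\pmod\ell.\]
Hence $c_f(|D|)\ne0$ for some $f\in\mathcal F_k$, and (b) follows from \eqref{KZ}.

For (a), we replace the single Eisenstein series by all forms of small weight. Put
\[R=\left\lfloor\frac{\eta\sqrt k}{\log(k|D|)}\right\rfloor,\]
where $\eta\in(0,1)$ is an absolute constant to be chosen below. The hypothesis on $D$ gives $R\gg_\eta k^{1/4}\log k$ for large $k$. Let $Y$ be the number of eigenforms of admissible weight at most $2R$ whose twisted central value is not zero. By Theorem \ref{main},
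\begin{equation}\label{Y}
Y=\frac{R^2}{24}+O(k^{1/4}R)\ge\frac{R^2}{30}
\end{equation}
once $k$ is large in terms of $\eta$.

Scale the four series $G$ in \eqref{span} to have integer coefficients. Let $\mathbf A$ be the integer matrix with entries
\[\mathbf A_{n,g}=n^{R+1-m}\,c_g(|D|n^2).\]
Here $n\le R^2$ is odd, $m\le R$ is admissible, and $g$ runs over the products \eqref{span} of weight $m+\frac12$. By \eqref{shimura}, for each eigenform $f$ of admissible weight at most $2R$, the complex column space of $\mathbf A$ contains the vector
\[\Bigl(c_f(|D|)\,n^{R+1}\sum_{d|n}\frac{\mu(d)\chi_D(d)}d\,\lambda_f(n/d)\Bigr)_n.\]
This is the image of $c_f(|D|)(\lambda_f(n))_n$ under an invertible triangular matrix which does not depend on $f$. So $\mathbf A$ has rank at least $Y$, by Proposition \ref{indep}. Let $\mathbf A_0$ be a nonsingular $Y\times Y$ submatrix.

Each $g$ is a product of at most $R$ series from a fixed finite list, and the coefficients of these series grow polynomially. Hence the entries of $\mathbf A$ are at most $(2R|D|)^{O(R)}$ in absolute value. Since $Y\le R^2$, Hadamard's inequality gives
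\begin{equation}\label{A0}
\log|\det\mathbf A_0|\le C_1YR\log(k|D|)
\end{equation}
with an absolute constant $C_1\ge1$, independent of $\eta$.

Put $Q=8C_1R\log(k|D|)$. For large $k$,
\[\sum_{\substack{Q<\ell\le2Q\\ \ell\text{ prime},\ \ell\nmid D}}\log\ell\ \ge\ \frac Q2-\log|D|\ \ge\ 3C_1R\log(k|D|).\]
If $\mathbf A_0$ has corank $y$ modulo $\ell$, then $\ell^y$ divides its determinant. So by \eqref{A0}, there is a prime $\ell\nmid D$ in $(Q,2Q]$ modulo which $\mathbf A$ has rank at least $2Y/3$.

We have $Q\le8C_1\eta\sqrt k$. Take $\eta=1/(32C_1)$, so that $R+\ell^2/2\le M$. Then Lemma \ref{raise} applies to each $g$, and gives $g'\in S^+_{M+1/2}$ and $j=j(g)\ge1$. For $\ell\nmid n$,
\[c_{g'}(|D|n^2)\equiv|D|^jn^{2j}c_g(|D|n^2)\equiv|D|^j\,n^{M-R-1}\mathbf A_{n,g}\pmod\ell.\]
For $\ell|n$, both $c_{g'}(|D|n^2)$ and $\mathbf A_{n,g}$ are divisible by $\ell$. Thus, modulo $\ell$, the matrix $(c_{g'}(|D|n^2))$ is obtained from $\mathbf A$ by multiplying rows and columns by units. Its rank over $\Q$ is therefore at least $2Y/3$.

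It follows that the linear map $h\mapsto(c_h(|D|n^2))_n$ on $S^+_{M+1/2}$ has rank at least $2Y/3$. By \eqref{shimura} and \eqref{KZ}, this map kills $g_f$ whenever $L(\frac k2,f,\chi_D)=0$. So the number of $f\in\mathcal F_k$ with nonzero twisted central value is at least $2Y/3$. By \eqref{Y}, this is $\gg k/\log^2(k|D|)$, as required.
\end{proof}

\begin{thebibliography}{KZ}

\bibitem[BF]{BF} O. Balkanova and D. Frolenkov, \emph{Moments of $L$-functions and the Liouville--Green method}, J. Eur. Math. Soc. 23 (2021), 1333--1380.

\bibitem[BP]{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem[Co]{Co} H. Cohen, \emph{Sums involving the values at negative integers of $L$-functions of quadratic characters}, Math. Ann. 217 (1975), 271--285.

\bibitem[Du]{Du} W. Duke, \emph{The critical order of vanishing of automorphic $L$-functions with large level}, Invent. Math. 119 (1995), 165--174.

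\bibitem[El]{El} J. Ellenberg, \emph{Galois representations attached to $\Q$-curves and the generalized Fermat equation $A^4+B^2=C^p$}, Amer. J. Math. 126 (2004), 763--787.

\bibitem[FH]{FH} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\operatorname{GL}(2)$}, Ann. of Math. 142 (1995), 385--423.

\bibitem[Ha]{Ha} K. Hatada, \emph{Eigenvalues of Hecke operators on $\SL(2,\Z)$}, Math. Ann. 239 (1979), 75--96.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002), 553--595.

\bibitem[IS]{IS} H. Iwaniec and P. Sarnak, \emph{The non-vanishing of central values of automorphic $L$-functions and Landau--Siegel zeros}, Israel J. Math. 120 (2000), 155--177.

\bibitem[JK]{JK} J. Jackson and A. Knightly, \emph{Averages of twisted $L$-functions}, J. Aust. Math. Soc. 99 (2015), 207--236.

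\bibitem[Ji]{Ji} S. Jin, \emph{Zagier's central period conjecture and determination of eigenforms by fixed quadratic twists}, arXiv:2612.28377.

\bibitem[Ko]{Ko} W. Kohnen, \emph{Modular forms of half-integral weight on $\Gamma_0(4)$}, Math. Ann. 248 (1980), 249--266.

\bibitem[KS]{KS} W. Kohnen and J. Sengupta, \emph{On quadratic character twists of Hecke $L$-functions attached to cusp forms of varying weights at the central point}, Acta Arith. 99 (2001), 61--66.

\bibitem[KZ]{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. 64 (1981), 175--198.

\bibitem[LT]{LT} Y.-K. Lau and K.-M. Tsang, \emph{A mean square formula for central values of twisted automorphic $L$-functions}, Acta Arith. 118 (2005), 231--262.

\bibitem[Lu]{Lu} W. Luo, \emph{Nonvanishing of the central $L$-values with large weight}, Adv. Math. 285 (2015), 220--234.

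\bibitem[NS]{NS} J.-L. Nicolas and J.-P. Serre, \emph{Formes modulaires modulo $2$: l'ordre de nilpotence des op\'erateurs de Hecke}, C. R. Math. Acad. Sci. Paris 350 (2012), 343--348.

\bibitem[Pe]{Pe} F. Pellarin, \emph{On extremal quasi-modular forms after Kaneko and Koike}, with an appendix by G. Nebe, Kyushu J. Math. 74 (2020), 401--413.

\bibitem[Ra]{Ra} N. Ramsey, \emph{$p$-adic interpolation of square roots of central $L$-values of modular forms}, arXiv:1211.0561.

\bibitem[S1]{S1} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, in Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973, 191--268.

\bibitem[S2]{S2} J.-P. Serre, \emph{Divisibilit\'e de certaines fonctions arithm\'etiques}, Enseign. Math. 22 (1976), 227--260.

\bibitem[X1]{X1} H. Xue, \emph{Proportion of Hecke eigenforms with nonzero central $L$-values}, arXiv:2612.44066.

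\bibitem[X2]{X2} H. Xue, \emph{Proportion of Hecke eigenforms with nonzero central $L$-values II}, arXiv:2612.44072.

\end{thebibliography}

\end{document}
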